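\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\conv{\mathrm{Conv}}
\newcommand\cone{\mathrm{Cone}}
\newcommand\Inv{\mathrm{Inv}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}

\title{Triangulations of abelian ideals and minuscule inversion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cellini triangulated the facets of the root polytope of a finite root system by means of reduced sets of roots. We prove that the same rule triangulates the convex hull of every abelian ideal of a Borel subalgebra and, more generally, of the inversion set of every dominant minuscule element of a symmetrizable Kac--Moody Weyl group. The triangulation is regular, flag and unimodular, and it is the only one compatible with all subideals. The proof does not use the classification of root systems.
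\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a finite irreducible crystallographic root system, $\Phi^+$ a positive system, and $\mathcal P=\conv(\Phi)$ the root polytope. Up to the Weyl group, the roots on a proper face of $\mathcal P$ form an abelian ideal of $\Phi^+$ \cite{CM1}.

In type $\mathrm A$, triangulations of polytopes spanned by roots go back to \cite{GGP}. For the classical types see \cite{OH, Ard, EHR}, and for the general theory of unimodular triangulations see \cite{HPPS}. Cellini and Marietti \cite{CM2} described a triangulation of the facets of $\mathcal P$ in types $\mathrm A$ and $\mathrm C$ in terms of abelian ideals. Cellini \cite{C} then found a rule that makes sense in all types. She proved that it triangulates the facets, through a separate study of each abelian nilradical.

The face ideals are a small part of the $2^{\mathrm{rk}\,\Phi}$ abelian ideals. In type $\mathrm E_8$, for instance, a facet contains at most $14$ roots, whereas an abelian ideal may contain $36$. We show that Cellini's rule works for all abelian ideals, and that its natural setting is that of Kac--Moody root systems.

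Let $H$ be a finite set of roots, with the standard partial order. Following \cite{C}, for $\be,\be'\in H$ we write $\be\lesssim\be'$ if there are $\ga,\ga'\in H$, possibly equal, such that
\begin{equation}\label{cross}
\be+\be'=\ga+\ga',\qquad \be<\ga<\be',\qquad \be<\ga'<\be'.
\end{equation}
A subset of $H$ is \emph{reduced} if it contains no pair $\be\lesssim\be'$. We set
$$
\mathcal T_H=\{\conv(R)\mid R\subseteq H,\ R\text{ reduced}\}.
$$
Recall that a triangulation is \emph{flag} if its minimal non-faces have two elements, and \emph{regular} if it is the projection of the lower faces of the polytope obtained by lifting the points to suitable heights.

\begin{thm}\label{main1}
Let $I$ be a nonempty abelian ideal of $\Phi^+$. Then $\mathcal T_I$ is a regular flag triangulation of $\conv(I)$, unimodular with respect to the root lattice.
\end{thm}

Now let $\Delta$ be the set of real roots of a symmetrizable generalized Cartan matrix, with simple roots $\al_j$ and Weyl group $W$. For $w\in W$ let $\Inv(w)=\{\be\in\Delta^+\mid w^{-1}\be<0\}$.

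\begin{defi}
A set $H\subseteq\Delta^+$ is \emph{minuscule} if $H=\Inv(w)$ for some $w\in W$, and there is a linear form $\ell$ such that $\ell(\al_j)\in\N=\{0,1,\dots\}$ for all $j$ and $\ell(\be)=1$ for all $\be\in H$.
\end{defi}

After transposing the Cartan matrix, these $w$ are the dominant minuscule elements of Peterson, studied in \cite{P1, P2, Ste}. In the simply laced case they correspond to Proctor's $d$-complete posets. Our main result is the following.

\begin{thm}\label{main2}
Let $H=\Inv(w)$ be a nonempty minuscule set.
\begin{enumerate}
\item $\mathcal T_H$ is a flag triangulation of $\conv(H)$.
\item Every maximal reduced subset of $H$ is a basis of the lattice generated by the $\al_j$ such that $s_j$ occurs in a reduced word of $w$.
\item $\mathcal T_H$ is regular. It is induced by the heights $h(\be)^2$, where $h$ is any linear form that is strictly increasing on $H$.
\item For every order ideal $S$ of $(H,\le)$, $\conv(S)$ is a union of simplices of $\mathcal T_H$. No other triangulation with vertices in $H$ has this property.
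\end{enumerate}
\end{thm}

Theorem \ref{main1} is a special case, by Peterson's description of abelian ideals in the affine Weyl group. For facet ideals we recover the two main theorems of \cite{C}. It also follows that the toric ring of $H$ is normal and Koszul, and that the relations \eqref{cross} form a Gr\"obner basis of its ideal (Corollary \ref{ring}).

The results do not go beyond abelian configurations. They give a triangulation of the boundary of $\mathcal P$ (Corollary \ref{boundary}), but they do not give, in all types, a unimodular triangulation of $\mathcal P$ itself. Section \ref{remarks} shows that the rule can fail for a non-abelian ideal.

Everything rests on one statement: a linear relation among the elements of $H$ cannot have both of its sides reduced. In \cite{C}, an extremal long root $\mu$ is separated from the others by the form $\ell-\mu^\vee$. This form is not enough when there are roots incomparable with $\mu$. In Section \ref{detaching} we correct it by coordinate functions in a simple system adapted to $\mu$. The corrected form can fail only because of certain elements of the heap of $w$, which we call returns. In Section \ref{returns} we locate the returns and choose $\mu$ so that they do no harm. Section \ref{triangulations} reduces the general case to the simply laced one and proves the theorems.

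\section{Preliminaries}\label{preli}

\subsection{Notation}
We refer to \cite{K} for Kac--Moody root systems. Let $(A_{ij})_{i,j\in D}$ be a symmetrizable generalized Cartan matrix. The simple roots $\al_j$ are a basis of a real vector space $E$, and $s_i\al_j=\al_j-A_{ij}\al_i$. We write $x\le y$ if $y-x\in\sum_j\N\al_j$, and $\hgt$ is the linear form equal to $1$ on all simple roots. By a root we always mean a real root.

To the $k$-th letter of a word $s_{i_1}\cdots s_{i_n}$ we attach the root
$$
\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}.
$$
The word is reduced if and only if all the $\be_k$ are positive. In that case they are distinct and form the inversion set of the product. Exchanging two consecutive commuting letters does not change the roots attached to them.

If $H$ is minuscule, we call $\ell(\be)$ the \emph{level} of $\be$. A root of positive level is positive. A positive root of level $0$ does not belong to $H$.

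\subsection{Heaps}
From here to the end of Section \ref{returns} the matrix is \emph{simply laced}, that is, $A_{ij}\in\{0,-1\}$ for $i\ne j$. We view $D$ as a graph, write $i\sim j$ if $A_{ij}=-1$, and use the invariant form $(\al_i,\al_j)=A_{ij}$.

Let $H=\Inv(w)=\{\be_1,\dots,\be_n\}$ be minuscule. The \emph{color} of $\be_k$ is $i_k$. The \emph{heap order} $\prec$ on $H$ is generated by the relations $\be_k\prec\be_l$ for $k<l$ with $i_k=i_l$ or $i_k\sim i_l$. The words above, below, between, comparable, maximal and ideal will refer to $\prec$, until the end of Section \ref{returns}. A \emph{$j$-neighbor} is an element whose color is adjacent to $j$. The elements of color $j$ form a chain, and each of them is comparable with every $j$-neighbor.

If $K$ is an ideal of $H$, the letters of $K$ can be moved to the front of the word by commutations. Hence $K=\Inv(w_K)$ for some $w_K\in W$, and $K$ is minuscule. We set $\al_j^K=w_K\al_j$ and write
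$$
x=\sum_{j\in D}x^K_j\,\al^K_j\qquad(x\in E).
$$

\begin{lem}\label{frames}
Let $K$ be an ideal of $H$.
\begin{enumerate}
\item If $\be$ is minimal in $H\smallsetminus K$ and has color $j$, then $\be=\al_j^K$. On passing from $K$ to $K\cup\{\be\}$, the root $\al_j^K$ changes sign, $\be$ is added to $\al_i^K$ for $i\sim j$, and the other $\al_i^K$ are unchanged.
\item If $\be\in H\smallsetminus K$, then $\be_j^K\ge0$ for all $j$. If $\be_j^K>0$, some $\ga\in H\smallsetminus K$ with $\ga\preceq\be$ has color $j$.
\item If $\be\in K$, then $\be_j^K\le0$ for all $j$. If $\be_j^K<0$, some $\ga\in K$ with $\ga\succeq\be$ has color $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $w_{K\cup\{\be\}}=w_Ks_j$. The signs in (2) and (3) express that $K=\Inv(w_K)$. For (2), place the letters $\ga\notin K$ with $\ga\preceq\be$ immediately after those of $K$. For (3), place the letters $\ga\in K$ with $\ga\succeq\be$ at the end of $w_K$. In both cases $w_K^{-1}\be$ is a combination of the simple roots of these letters.
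\end{proof}

By part (1), if $\pi$ is the last element of color $j$ in $K$, then
\begin{equation}\label{level}
\al_j^K=-\pi+\sum\{\,\ga\in K\mid \ga\text{ is a $j$-neighbor},\ \ga\succ\pi\,\}.
\end{equation}
If $K$ has no element of color $j$, then $\al_j^K$ is the sum of $\al_j$ and all the $j$-neighbors in $K$. Take for $K$ the set of elements strictly below a given $\be$ and compare levels. We obtain two familiar properties of minuscule heaps \cite{P1, Ste}.

\begin{itemize}
\item[(H1)] If $\be^-\prec\be$ are consecutive elements of color $j$, there are exactly two $j$-neighbors $\ga,\ga'$ between them, and $\be^-+\be=\ga+\ga'$.
\item[(H2)] There is at most one $j$-neighbor below the first element of color $j$.
\end{itemize}

We keep the notation $\be^-$ for the predecessor of $\be$ among the elements of its color.

\section{Crossing pairs}\label{crossing}

\begin{lem}\label{products}
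Let $\be,\ga$ be distinct elements of $H$.
\begin{enumerate}
\item If they are incomparable, then $(\be,\ga)=0$. If $\ga$ covers $\be$, then $(\be,\ga)=1$.
\item In all cases $(\be,\ga)\in\{0,1\}$.
\item If $(\be,\ga)=1$, then $\be\prec\ga$ if and only if $\be<\ga$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two incomparable elements are both minimal in the complement of some ideal $K$, and their colors are distinct and non-adjacent. They are orthogonal by Lemma \ref{frames}(1). If $\ga$ covers $\be$, their colors $i,j$ are adjacent, since (H1) excludes $i=j$. For $K=\{x\mid x\prec\ga\}$ we have $\ga=\al_i^K$ and $\be=-\al_j^K$, whence $(\be,\ga)=1$.

(2) Let $\be\prec\ga$, $e=(\be,\ga)$ and $K=\{x\mid x\preceq\be\}$. If $e<0$, the root $\ga-e\be$ belongs to $\Inv(w)$ and has level at least $2$, which is impossible. Suppose that $e\ge2$ for some pair, and choose one with $\be$ minimal. The root $\be'=e\be-\ga$ has positive level, and $w_K^{-1}\be'<0$. Hence $\be'\in K$, and $e=2$. Then $\be'\prec\be$ and $(\be',\be)=2$, against the choice of $\be$.

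(3) By (1) the two roots are comparable, so it suffices to show that $\be\prec\ga$ implies $\be<\ga$. With $K$ as above, the root $\be-\ga$ is sent to a negative root by $w_K^{-1}$. It has level $0$, so it is not in $K$. Therefore it is negative.
\end{proof}

Pairing the relation in (H1) with $\be^-$ and using part (2), we find
\begin{equation}\label{diamond}
(\be^-,\be)=0,\qquad (\be^-,\ga)=(\be^-,\ga')=1 .
\end{equation}

The next lemma is the analogue, for minuscule sets, of a result on abelian ideals in \cite[Section 4]{C}.

\begin{lem}\label{middle}
If $\be\prec\be'$ and $(\be,\be')=0$, then $\be\lesssim\be'$.
\end{lem}

\begin{proof}
By Lemma \ref{products}(1) there is a chain $\be=x_0\prec x_1\prec\dots\prec x_k=\be'$ in which consecutive terms have product $1$. Take it as short as possible. Then $k\ge2$, and non-consecutive terms are orthogonal.

The difference $\varepsilon=x_1-x_0$ is a positive root of level $0$, so $w^{-1}\varepsilon>0$. Since $(x_2,\varepsilon)=1$, the vector $y=x_2-\varepsilon$ is a root. It has level $1$ and $w^{-1}y<0$, so $y\in H$. We have $(y,x_0)=(y,x_2)=1$ and $x_0<y<x_2$, hence $x_0\prec y\prec x_2$. If $k\ge3$, then $(y,x_3)=1$, and we can shorten the chain by putting $y$ in place of $x_1,x_2$. So $k=2$, and $\be+\be'=x_1+y$ is a relation of the form \eqref{cross}.
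\end{proof}

\begin{defi}
A subset of $H$ is \emph{tight} if any two distinct comparable elements of it have product $1$. A \emph{relation} on $H$ is a family of real numbers $m=(m_\be)_{\be\in H}$ with $\sum m_\be\be=0$. Its \emph{sides} are $B^+=\{\be\mid m_\be>0\}$ and $B^-=\{\be\mid m_\be<0\}$, and its \emph{support} is $B^+\cup B^-$.
\end{defi}

By Lemmas \ref{products} and \ref{middle}, reduced sets are tight. The next two sections prove the following statement.

\begin{pro}\label{key}
On a simply laced minuscule set, a relation whose two sides are tight is zero.
\end{pro}

\section{Detaching a maximal element}\label{detaching}

For $\mu\in H$ let
$$
\psi_\mu(x)=\ell(x)-(\mu,x).
$$
We have $\psi_\mu(\mu)=-1$. On $H\smallsetminus\{\mu\}$ the form takes the values $0$ and $1$, and it is $1$ on the elements incomparable with $\mu$. It vanishes on the elements of a tight set containing $\mu$ that are comparable with $\mu$ and different from it.

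\begin{lem}\label{comparable}
Let $m$ be a relation with tight sides. No element of its support is comparable with the whole support.
\end{lem}

\begin{proof}
Let $\mu$ be such an element, say $\mu\in B^+$. Then $\psi_\mu$ vanishes on $B^+\smallsetminus\{\mu\}$ and is nonnegative on $B^-$. This gives $0=\sum m_\be\psi_\mu(\be)\le-m_\mu<0$.
\end{proof}

\begin{defi}
An element $\eta\in H$ of color $j$ is a \emph{return} if $\eta^-$ exists and the two $j$-neighbors between $\eta^-$ and $\eta$ have the same color.
\end{defi}

\begin{lem}\label{detach}
Assume that $D$ is a tree. Let $m$ be a relation with tight sides, and let $\mu$ be a maximal element of $H$ lying in its support. Then there are a return $\eta$ and elements $\rho,\sigma$ of the support such that
$$
\eta\not\preceq\mu,\qquad \rho\preceq\eta^-,\qquad \eta\preceq\sigma,\qquad(\rho,\sigma)=1 .
$$
\end{lem}

\begin{proof}
We may assume $\mu\in B^+$. Let $i$ be the color of $\mu$, let $K=\{x\mid x\preceq\mu\}$, and put $n_j=\ell(\al_j^K)\in\Z$. Thus $\mu=-\al_i^K$.

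For $j\ne i$ we have $n_j\ge0$. Indeed, if $j$ is not a color of $K$, then $n_j\ge\ell(\al_j)$. Otherwise the last element of color $j$ in $K$ is covered in $K$ by a $j$-neighbor, and we apply \eqref{level}.

No element of $H\smallsetminus K$ has color $i$, since $\mu$ is maximal. By Lemma \ref{frames}(2), for $\sigma\in H\smallsetminus K$ the equality
$$
1=\ell(\sigma)=\sum_{j\ne i}n_j\sigma_j^K
$$
writes $1$ as a sum of nonnegative integers. Let $j(\sigma)$ be the index of the only nonzero term. Put
$$
T=\{j(\sigma)\mid\sigma\in B^+\smallsetminus K\},\qquad
\varphi(x)=\psi_\mu(x)-\sum_{j\in T}n_jx_j^K .
$$
Then $\varphi(\mu)=-1$. For $\sigma\notin K$ we have $\psi_\mu(\sigma)=1$, so $\varphi(\sigma)$ is $0$ if $j(\sigma)\in T$ and $1$ otherwise. On $K\smallsetminus\{\mu\}$ we have $\varphi\ge\psi_\mu\ge0$, by Lemma \ref{frames}(3). Hence $\varphi$ is nonnegative on $B^-$ and vanishes on $B^+\smallsetminus K$.

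Since $\sum m_\be\varphi(\be)=0$, there is $\rho\in B^+\cap K$ with $\varphi(\rho)>0$. As $B^+$ is tight, $\psi_\mu(\rho)=0$. Therefore $\rho_j^K<0$ for some $j=j(\sigma)$ with $\sigma\in B^+\smallsetminus K$. By Lemma \ref{frames}, the color $j$ occurs both in $K$ and outside $K$. Moreover, if $\eta$ is the first element of color $j$ outside $K$, then $\rho\preceq\eta^-$ and $\eta\preceq\sigma$. So $\rho$ and $\sigma$ are comparable elements of $B^+$, and $(\rho,\sigma)=1$.

It remains to see that $\eta$ is a return. Since $n_j=1$, by \eqref{level} there are exactly two $j$-neighbors in $K$ above $\eta^-$. They lie below $\eta$. Let $\ga$ be one of them. The colors of a saturated chain from $\ga$ to $\mu$ form a walk in $D$ that ends at $i$. This walk avoids $j$, because $\eta^-$ is the last element of color $j$ in $K$. So the color of $\ga$ is the unique vertex adjacent to $j$ on the path from $j$ to $i$.
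\end{proof}

\section{The returns of a minuscule heap}\label{returns}

In this section we prove Proposition \ref{key}. Suppose that it fails. Among all simply laced matrices, choose a minuscule set $H$ of least cardinality that carries a nonzero relation $m$ with tight sides. We may assume that every vertex of $D$ occurs as a color. Every maximal element of $H$ lies in the support of $m$, since otherwise it could be removed.

\subsection{The shape of the diagram}
The following reduction is essentially Proctor's decomposition into slant irreducible components \cite{P2}. We give the argument in full.

Let $f_j$ be the first element of color $j$. If $i\sim j$ and $f_i\prec f_j$, we call $i$ a \emph{parent} of $j$, and $j$ a \emph{child} of $i$. By (H2), a color has at most one parent, so $D$ is a forest. Again by (H2), if $j$ is a child of $i$, then $f_j$ is above exactly one element of color $i$.

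\begin{lem}\label{irreducible}
The graph $D$ is a tree, and every color that has a child occurs at least twice.
\end{lem}

\begin{proof}
Otherwise there is a color $j$ that has no parent, or whose parent occurs once, such that the set $J$ formed by $j$ and its descendants is not all of $D$. Let $K$ be the set of elements with color outside $J$. It is an ideal, and both $K$ and $H\smallsetminus K$ are nonempty.

By Lemma \ref{frames}, $K$ lies in the span of the $\al_i^K$ with $i\notin J$, and $H\smallsetminus K$ lies in the span of the others. So $m$ restricts to a relation on each of the two sets. Now $K$ is minuscule. The set $w_K^{-1}(H\smallsetminus K)=\Inv(w_K^{-1}w)$ is minuscule for the subdiagram $J$ and the form $\ell\circ w_K$, because $\ell(\al_i^K)\ge\ell(\al_i)$ for $i\in J$. Both sets inherit their heap orders and products from $H$. By minimality $m=0$, a contradiction.
\end{proof}

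\begin{lem}\label{Y}
The tree $D$ consists of a vertex $t$ and three paths attached to it,
$$
a=(a_1,a_2,\dots),\qquad b=(b_1,b_2,\dots),\qquad c=(c_1,c_2,\dots),
$$
numbered outward from $t$. The path $a$ is formed by the ancestors of $t$ and may be empty, and $b_1,c_1$ are the children of $t$. The set
$$
\Sigma=\{\dots\prec f_{a_2}\prec f_{a_1}\prec f_t\}
$$
is an ideal of $H$, and all other elements of $H$ are above $f_t$.
\end{lem}

\begin{proof}
If $j$ has a child, let $G_j$ be the pair of $j$-neighbors between the first two elements of color $j$. It contains $f_i$ for every child $i$ of $j$.

Suppose that $G_j$ contains no element of the parent color. This holds for the color without a parent, which has a child because $|H|>1$. Then either $j$ has two children, or $G_j$ consists of the first two elements of its only child $i$. In the second case there is no element of color $j$ between these two. So $i$ has a child, and $G_i$ again contains no element of the parent color. Going down in this way we reach a color $t$ with two children, all of whose ancestors have one child.

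Each child $i$ of $t$ occurs once in $G_t$. If $i$ has a child, $G_i$ therefore contains an element of color $t$. So $i$ has only one child, which occurs once in $G_i$. Repeating the argument, we see that the descendants of $t$ form two paths.

By (H2), $\Sigma$ is an ideal. The first elements of the colors in $b$ and $c$ are above $f_t$. Put $a_0=t$. The second element of color $a_e$ is above the second element of color $a_{e-1}$, hence above $f_t$.
\end{proof}

By Lemmas \ref{comparable} and \ref{Y},
\begin{equation}\label{stem}
\text{the support of $m$ does not meet $\Sigma$.}
\end{equation}

\subsection{Periods}
Let $\tau_1\prec\dots\prec\tau_N$ be the elements of color $t$. We call $a,b,c$ the \emph{arms}, and for an arm $x$ we put $x_0=t$. The arm $x$ is \emph{present in period $k$}, for $0\le k\le N$, if some element of color $x_1$ is above exactly $k$ of the $\tau$'s. Otherwise it is \emph{absent} from that period.

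Between two consecutive elements of color $x_e$, with $e\ge1$, there is always an element of color $x_{e-1}$. Indeed, otherwise (H1) would give two consecutive elements of color $x_{e+1}$ with no element of color $x_e$ between them, and so on beyond the end of the arm. In particular each period contains at most one element of color $x_1$. From (H1) and (H2) we get the following rules.

\begin{itemize}
\item[(P1)] For $1\le k<N$, exactly one arm is absent from period $k$. For $k=1$ it is $a$. If $a$ is nonempty, it is present in period $0$.
\item[(P2)] Two consecutive elements of color $x_1$ lie either in periods $k,k+1$, with one element of color $x_2$ between them, or in periods $k-1,k+1$, with no such element.
\item[(P3)] If there is no element of color $x_2$ between the first and the last of three consecutive elements of color $x_1$, then there is none above them.
\end{itemize}

We can now describe the returns. There is no return of color $t$. A return $\eta$ of color $x_1$ lies in a period $k+1$, with $\eta^-$ in period $k-1$ and $1\le k<N$. We say that it \emph{skips} $k$.

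A return $\eta$ of color $x_e$ with $e\ge2$ will be called \emph{deep}. The two $x_e$-neighbors between $\eta^-$ and $\eta$ are consecutive elements $\xi^-\prec\xi$ of color $x_{e-1}$. They have no element of color $x_e$ between them, so $\xi$ is a return. We say that $\eta$ skips the same period as $\xi$. Note that $\eta$ is the first element of color $x_e$ above $\xi$.

Thus the returns that skip $k$ form a chain $\eta_1\prec\eta_2\prec\cdots$, possibly empty, above $\tau_{k+1}$. Their colors are $x_1,x_2,\dots$, where $x$ is the arm absent from period $k$, and $\eta_1^-\succ\eta_2^-\succ\cdots$.

\begin{lem}\label{deep}
Suppose that a deep return $\eta$ skips $k$, with $2\le k\le N-2$. Then $k=3$. After exchanging $b$ and $c$ if necessary, the arm $c$ is present in periods $1,2,4$ and absent from period $3$, it has exactly two vertices, and $\eta$ is the second element of color $c_2$.
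\end{lem}

\begin{proof}
If some arm were absent from all periods from $2$ on, then by (P1) no return would skip $k$. Hence, by (P2), the arm absent from period $2$ is not $a$. We call it $b$, and for the same reason it is present in period $3$. There is no element of color $b_2$ between the first two elements of color $b_1$, so $b_1$ has no child. By (P2), $b$ is present only in odd periods, and these form an initial segment of the odd numbers. Consequently $a$ and $c$ are present in all even periods from $2$ to $N-1$.

Let $x$ be the arm of $\eta$. Since $\eta$ is deep, $x\ne b$, and $k$ is odd. By (P1), $b$ is present in period $k$, and hence in all of the periods $1,3,\dots,k$. In each of them exactly one of $a,c$ is absent.

We claim that the absent arms alternate. Suppose that the same arm $y$ is absent from periods $l$ and $l+2\le k$. Then $y$ is present in periods $l-1$, $l+1$, $l+3$. By (P2) and (P3), there is no element of color $y_2$ above the element of color $y_1$ in period $l-1$. So from period $l-1$ on, $y$ is never present in two consecutive periods. It is present in period $k-1$, hence absent from period $k$, and $y=x$. But then no return of color $x_2$ can skip $k$, a contradiction.

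Since $a$ is absent from period $1$, the arm $c$ is absent from period $3$ and present in periods $1,2,4$. Let $\ga_1\prec\ga_2\prec\ga_3$ be the corresponding elements of color $c_1$. The first element of color $c_2$ lies between $\ga_1$ and $\ga_2$, and there is none between $\ga_2$ and $\ga_3$. If there is a second element of color $c_2$, then $\ga_2,\ga_3$ are the two $c_2$-neighbors between the first and the second, so that $c_2$ has no child.

If $k=3$, this proves the lemma. If $k\ge5$, then $c$ is present in periods $4,5,6$. By (P2) we get two consecutive elements of color $c_2$ with only one element of color $c_1$ between them. As $c_2$ has no child, this contradicts (H1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose a maximal element $\mu$ of $H$ such that $\tau_N\preceq\mu$ and $\eta\preceq\mu$ for all the returns $\eta$ that skip $N-1$. This is possible because these elements form a chain. Let $\eta,\rho,\sigma$ be given by Lemma \ref{detach}, and let $k$ be the period skipped by $\eta$.

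If $k=1$, then $\rho\preceq\eta^-\preceq f_{a_1}$, against \eqref{stem}. As $\eta\not\preceq\mu$, we have $2\le k\le N-2$. If $\eta$ were not deep, it would lie in period $k+1\le N-1$, hence below $\tau_N$ and $\mu$. So Lemma \ref{deep} applies. Let $\ga_1,\ga_2,\ga_3$ be the elements of color $c_1$ in periods $1,2,4$.

We have $\eta^-=f_{c_2}$. By (H2), the elements strictly below it are $\ga_1$ and those of $\Sigma$. Hence
$$
\rho\in\{\ga_1,\eta^-\}.
$$
By (H1), $\eta^-+\eta=\ga_2+\ga_3$. By \eqref{diamond} we have $(\eta^-,\eta)=(\ga_1,\ga_2)=0$ and $(\eta^-,\ga_3)=(\ga_1,\eta^-)=1$. Pairing the relation with $\ga_1$ gives $1+(\ga_1,\eta)=(\ga_1,\ga_3)$. So, by Lemma \ref{products}(2), for both values of $\rho$,
\begin{equation}\label{last}
(\rho,\eta)=0,\qquad(\rho,\ga_3)=1 .
\end{equation}

In particular $\sigma\ne\eta$, so $\eta$ is not maximal. It can be covered only by a further element $\ga_4$ of color $c_1$, which by (P2) lies in period $5$. If $N\ge6$, then $\eta\prec\ga_4\prec\tau_6\preceq\mu$, which is false. So $N=5$, and there is no element of color $t$ or $c_1$ above $\ga_4$. By (H1) there is none of color $c_2$ either. Therefore $\ga_4$ is maximal, and $\sigma=\ga_4$.

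Finally, (H1) gives $\ga_3+\ga_4=\tau_5+\eta$. Pairing with $\rho$ and using \eqref{last}, we obtain $(\rho,\tau_5)=1+(\rho,\sigma)=2$. This contradicts Lemma \ref{products}(2).
\end{proof}

\section{Triangulations}\label{triangulations}

We return to an arbitrary symmetrizable matrix.

\begin{pro}\label{general}
On a minuscule set, a relation whose two sides are reduced is zero.
\end{pro}

\begin{proof}
We unfold the diagram, as in \cite[\S14.1]{L}. Since the matrix is symmetrizable, there are positive integers $N_i$, divisible by all its nonzero entries, such that $N_jA_{ij}=N_iA_{ji}$. Let $\widetilde D$ be the disjoint union of sets $D_i$ of cardinality $N_i$. Whenever $A_{ij}<0$, join $D_i$ and $D_j$ by a disjoint union of complete bipartite graphs that covers both sets, each graph having $-A_{ij}$ vertices in $D_i$ and $-A_{ji}$ vertices in $D_j$. We obtain a simply laced diagram in which, for $i\ne j$, every vertex of $D_j$ has $-A_{ij}$ neighbors in $D_i$.

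Let $\tilde s_i=\prod_{v\in D_i}s_v$, a product of commuting reflections. Define linear maps by
$$
p(\al_v)=\al_i\quad(v\in D_i),\qquad \iota(\al_i)=\frac1{N_i}\sum_{v\in D_i}\al_v .
$$
Counting neighbors gives $p\,\tilde s_i=s_i\,p$ and $\tilde s_i\,\iota=\iota\,s_i$.

Let $H=\{\be_1,\dots,\be_n\}$ come from the reduced word $s_{i_1}\cdots s_{i_n}$. The roots attached to the letters of $\tilde s_{i_1}\cdots\tilde s_{i_n}$ are
$$
\be_{k,v}=\tilde s_{i_1}\cdots\tilde s_{i_{k-1}}\al_v\qquad(v\in D_{i_k}).
$$
We have $p(\be_{k,v})=\be_k$, and $\iota(\be_k)$ is the average of the $\be_{k,v}$. In particular the $\be_{k,v}$ are positive. So the lifted word is reduced, and its inversion set $\widetilde H$ is minuscule for $\ell\circ p$.

If $m$ is a relation on $H$, then $\widetilde m_{\be_{k,v}}=m_{\be_k}/N_{i_k}$ defines a relation on $\widetilde H$, whose sides are the preimages of those of $m$. The map $p$ preserves the strict standard order, and hence the relation $\lesssim$. So the preimage of a reduced set is reduced, and therefore tight. The claim follows from Proposition \ref{key}.
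\end{proof}

Let $\N H$ be the monoid generated by $H$. An expression of a vector as a nonnegative combination of elements of $H$ is called \emph{reduced} if its support is reduced. By Proposition \ref{general}, a vector has at most one reduced expression with real coefficients.

\begin{lem}\label{straighten}
Let $h$ be a linear form that is strictly increasing on $H$, let $S$ be an order ideal of $(H,\le)$, and let $x\in\N S$. Among the expressions $x=\sum_{\be\in S}r_\be\be$ with $r_\be\in\N$, any one that minimizes $\sum r_\be h(\be)^2$ is reduced.
\end{lem}

\begin{proof}
If its support contains a pair $\be\lesssim\be'$, replace one copy of $\be+\be'$ by $\ga+\ga'$ as in \eqref{cross}. The roots $\ga,\ga'$ lie in $S$. The numbers $h(\ga),h(\ga')$ lie strictly between $h(\be)$ and $h(\be')$ and have the same sum. So the sum of squares decreases.
\end{proof}

There are finitely many such expressions, since $\sum r_\be=\ell(x)$. Taking $h=\hgt$, we see that every element of $\N S$ has a reduced expression with integer coefficients and support in $S$.

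\begin{proof}[Proof of Theorem \ref{main2}]
(1) By the uniqueness of reduced expressions, reduced sets are linearly independent, and $\conv(R)\cap\conv(R')=\conv(R\cap R')$ for reduced $R,R'$. Every rational point of $\conv(H)$ has a positive multiple in $\N H$, so it lies in some $\conv(R)$. As the union of the $\conv(R)$ is closed, it is all of $\conv(H)$. Thus $\mathcal T_H$ is a triangulation. It is flag by definition.

(2) Each $\be_k$ is the sum of $\al_{i_k}$ and an integer combination of $\al_{i_1},\dots,\al_{i_{k-1}}$. Hence $\Z H$ is the lattice in the statement. Let $R$ be maximal reduced. By (1) it is a basis of the span of $H$, and $z=\sum_{\be\in R}\be$ lies in the relative interior of $\cone(R)$ and of $\cone(H)$. So a multiple of $z$ is a combination of all the elements of $H$ with positive integer coefficients. Given $y\in\Z H$, we can therefore find $q\in\N$ with $y+qz\in\N H\cap\cone(R)$. The expansion of $y+qz$ in the basis $R$ is its reduced expression, which has integer coefficients. Hence $y\in\Z R$.

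(3) Lift each $\be\in H$ to the height $h(\be)^2$, and let $C$ be the set of elements lifted to a given lower face. The expression $\sum_{\be\in C}\be$ has the least total height among all nonnegative expressions of the same vector. By Lemma \ref{straighten}, $C$ is reduced. So all the cells of the regular subdivision belong to $\mathcal T_H$, and the two subdivisions coincide.

(4) The first assertion follows from Lemma \ref{straighten}, by the argument used in (1). Let $\mathcal T$ be a triangulation with the same property, and suppose that it has an edge $[\be,\be']$ with $\be\lesssim\be'$. Let $S=\{\ga\in H\mid\ga\not\ge\be'\}$. By \eqref{cross} the midpoint of the edge lies in $\conv(S)$, and hence so does the whole edge. Then $\be'$ has a reduced expression supported in $S$, besides the trivial one. This is impossible. So all the simplices of $\mathcal T$ have reduced vertex sets, and $\mathcal T=\mathcal T_H$.
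\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\theta$ be the highest root of $\Phi$. In the untwisted affine root system of $\Phi$, let $\delta$ be the null root and $\al_0=\delta-\theta$. By a theorem of Peterson (see \cite{Ko, CP}), for every abelian ideal $I$ the set $H=\{\delta-\be\mid\be\in I\}$ is the inversion set of an element of the affine Weyl group. The coefficient of $\al_0$ in $\delta-\be=\al_0+(\theta-\be)$ is $1$, so $H$ is minuscule.

The affine map $\be\mapsto\delta-\be$ reverses the standard order. It therefore matches the reduced subsets of $I$ with those of $H$, and Theorem \ref{main2} shows that $\mathcal T_I$ is a regular flag triangulation. By part (2) of that theorem, the differences of the vertices of a maximal simplex generate a lattice spanned by simple roots of $\Phi$. This lattice is the intersection of the root lattice with its real span, so the simplex is unimodular.
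\end{proof}

\begin{cor}\label{ring}
Let $H$ be a minuscule set and $\Bbbk$ a field. The binomials $X_\be X_{\be'}-X_\ga X_{\ga'}$ given by \eqref{cross} form a Gr\"obner basis of the toric ideal of $H$, with squarefree leading terms $X_\be X_{\be'}$. The ring $\Bbbk[\N H]$ is normal and Koszul.

In particular, let $\mathfrak a\neq 0$ be an abelian ideal of a Borel subalgebra of a complex simple Lie algebra. The closure of a generic orbit of the maximal torus in $\mathbb P(\mathfrak a)$ is projectively normal, and its ideal is generated by quadrics. Every weight of $S^k\mathfrak a$ is the weight of exactly one monomial of degree $k$ in the root vectors with reduced support.
\end{cor}

\begin{proof}
Choose a term order that, in each degree, first compares the weights given by $\hgt(\be)^2$. The leading terms are then as stated. The monomials divisible by none of them are those with reduced support, and these map bijectively onto $\N H$. This proves the first assertion. By Theorem \ref{main2}(1) and (2) we have $\N H=\cone(H)\cap\Z H$, so the ring is normal. A ring with a quadratic Gr\"obner basis is Koszul. For the last part, apply this to $H=\delta-I$, where $I$ is the set of roots of $\mathfrak a$.
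\end{proof}

To triangulate the boundary of the root polytope, the triangulations of its facets have to agree on common faces. Regularity provides such a choice.

\begin{cor}\label{boundary}
Let $h$ be a linear form that vanishes on no root of $\Phi$. On every proper face $F$ of $\mathcal P$, the heights $h(\be)^2$, $\be\in F\cap\Phi$, induce a flag unimodular triangulation. Together these form a triangulation of the boundary of $\mathcal P$.
\end{cor}

\begin{proof}
By \cite{CM1}, there are an element $v$ of the Weyl group and a set $J$ of simple roots such that $v^{-1}(F\cap\Phi)$ is the abelian ideal $I=(\theta+\Z J)\cap\Phi$. The parabolic subgroup $W_J$ preserves $I$. Changing $v$ within $vW_J$, we may assume that $h\circ v$ is positive on $J$, hence strictly increasing on $I$. Extend $-h\circ v$ to the affine root system by the value $0$ on $\delta$. Theorem \ref{main2}(3), applied to $\delta-I$, shows that the subdivision induced on $F$ is $v(\mathcal T_I)$. The restriction of a regular subdivision to a face is induced by the same heights, so these triangulations agree on intersections.
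\end{proof}

\section{Concluding remarks}\label{remarks}

For $h=\hgt$, the element $v$ in the last proof is the shortest one in its coset. So Cellini's triangulations of the standard parabolic facets fit together when they are transported by minimal coset representatives.

Theorem \ref{main2} applies to other abelian configurations as well. Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a $\Z_2$-graded simple Lie algebra. The abelian subspaces of $\mathfrak g_1$ that are stable under a Borel subalgebra of $\mathfrak g_0$ are encoded in \cite{CMP} by inversion sets of level one in a possibly twisted affine root system. These sets are minuscule in our sense.

Theorem \ref{main1} does not extend to all ad-nilpotent ideals. In type $\mathrm D_4$, with central root $\al_2$, the ideal generated by $\al_2$ carries the relation
$$
(\al_2+\al_1)+(\al_2+\al_3+\al_4)=(\al_2+\al_3)+(\al_2+\al_1+\al_4).
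$$
Each side is an incomparable pair, hence reduced, and the two segments cross.

Finally, we used the hypothesis $\ell(\al_j)\ge0$ in an essential way, in (H2) and in Section \ref{crossing}. We do not know whether Theorem \ref{main2} holds without it, that is, for all $\lambda$-minuscule elements.

\begin{thebibliography}{99}

\bibitem{Ard} F.~Ardila, M.~Beck, S.~Ho\c sten, J.~Pfeifle, K.~Seashore, \emph{Root polytopes and growth series of root lattices}, SIAM J. Discrete Math. 25 (2011).

\bibitem{C} P.~Cellini, \emph{Triangulations of root polytopes}, arXiv:1612.06143.

\bibitem{CM1} P.~Cellini, M.~Marietti, \emph{Root polytopes and Borel subalgebras}, Int. Math. Res. Not. (2015).

\bibitem{CM2} P.~Cellini, M.~Marietti, \emph{Root polytopes and abelian ideals}, J. Algebraic Combin. 39 (2014), arXiv:1207.3429.

\bibitem{CMP} P.~Cellini, P.~M\"oseneder Frajria, P.~Papi, \emph{Abelian subalgebras in $\Z_2$-graded Lie algebras and affine Weyl groups}, Int. Math. Res. Not. (2004).

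\bibitem{CP} P.~Cellini, P.~Papi, \emph{ad-nilpotent ideals of a Borel subalgebra}, J. Algebra 225 (2000).

\bibitem{EHR} R.~Ehrenborg, G.~Hetyei, M.~Readdy, \emph{Classification of uniform flag triangulations of the boundary of the full root polytope of type $A$}, arXiv:1901.07113.

\bibitem{GGP} I.~M.~Gelfand, M.~I.~Graev, A.~Postnikov, \emph{Combinatorics of hypergeometric functions associated with positive roots}, in: The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997.

\bibitem{HPPS} C.~Haase, A.~Paffenholz, L.~C.~Piechnik, F.~Santos, \emph{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. 270 (2021), arXiv:1405.1687.

\bibitem{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Ko} B.~Kostant, \emph{The set of abelian ideals of a Borel subalgebra, Cartan decompositions, and discrete series representations}, Int. Math. Res. Not. (1998).

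\bibitem{L} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{P1} R.~A.~Proctor, \emph{Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets}, J. Algebra 213 (1999).

\bibitem{P2} R.~A.~Proctor, \emph{Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets}, J. Algebraic Combin. 9 (1999).

\bibitem{Ste} J.~R.~Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra 235 (2001).

\end{thebibliography}

\end{document}
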